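\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.35in, right=1.35in, top=.9in, bottom=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Ramsey numbers of all linear forests with many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear forest is a graph whose components are paths with at least one edge. In 1976 Faudree and Schelp found the 2-color Ramsey number of every linear forest. We find the $r$-color Ramsey number $R_r(L)$ of every linear forest $L$ asymptotically as $r\to\infty$. We give an explicit constant $\rho(L)$ such that
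\[R_r(L)=(1+o(1))\rho(L)r,\]
uniformly over all linear forests with at least two edges. In general this constant agrees neither with the Cockayne--Lorimer coloring nor with the bound from Tur\'an numbers, and it may be irrational. For instance, for $m\ge2$ disjoint copies of a path on $p\geq 4$ vertices it equals
\[\frac{(m+1)p}{2}-2\quad\text{for even }p,\qquad \frac{m(p-1)+\sqrt{(p-2)(p-3)}}{2}-1\quad\text{for odd }p.\]
We also show that $R_r(F)/r$ converges for every forest $F$, and we find the limit when $F$ has a perfect matching.

The upper bound rests on a description of $L$-free graphs up to a negligible set of edges. The lower bound combines the Cockayne--Lorimer coloring with resolvable designs placed on the lines of an affine plane.
\end{abstract}

\section{Introduction}

For graphs $F_1,\dots,F_r$, let $R(F_1,\dots,F_r)$ be the least $N$ for which every $r$-coloring of the edges of $K_N$ has a copy of some $F_i$ in color $i$. We write $R_r(F)$ when all $F_i$ equal $F$. The path on $p$ vertices is $P_p$, and our forests have no isolated vertices. A \emph{linear forest} is a graph
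\[L=P_{p_1}\cup\dots\cup P_{p_m},\qquad p_1\ge\dots\ge p_m\ge2,\]
where the union is disjoint. Put $\tau_j=\sum_{i\le j}\floor{p_i/2}$, so that $\tau_m$ is the vertex cover number of $L$. For two colors the Ramsey numbers of linear forests are known exactly. We state the diagonal case.

\begin{theorem}[Faudree, Schelp \cite{FS}]\label{fs}
Every linear forest $L$ satisfies $R_2(L)=|V(L)|+\tau_m-1$.
\end{theorem}

The extremal coloring makes sense for any $r$. Start with a clique of color 1 on $|V(L)|-1$ vertices. Then for each further color add $\tau_m-1$ vertices and give that color to all new edges. This shows that
\begin{equation}\label{cl}
R_r(L)\ge |V(L)|+(r-1)(\tau_m-1).
\end{equation}
Cockayne and Lorimer \cite{CL} proved that equality holds for all $r$ when $L$ is a matching.

Much less is known for other linear forests. With three colors, Scobee \cite{SCO} settled $mP_3$, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} settled long paths. For a single path and many colors, the Erd\H{o}s--Gallai theorem \cite{EG} and resolvable designs give $R_r(P_p)=(p-2)r+O_p(1)$; this use of designs goes back to the study of trees and forests by Erd\H{o}s and Graham \cite{EGr}. Recently Zhang, Chen and Chen \cite{ZCC} proved that $R_r(mP_3)>mr$ and determined $R_r(2P_3)$ for large $r$.

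DeBiasio, Gy\'arf\'as and S\'ark\"ozy \cite{DGS} treated any number of colors for a relaxed problem, in which only the order of the monochromatic linear forest is prescribed. When the forest itself is prescribed, the standard arguments leave a factor of two. Indeed, if $m\ge 2$ and $L\neq mP_3$, then the Tur\'an number of $L$ is $(\tau_m-1)N+O(1)$ by Lidick\'y, Liu and Palmer \cite{LLP}. Together with \eqref{cl}, this places $R_r(L)/r$ asymptotically between $\tau_m-1$ and $2(\tau_m-1)$.

Our main result closes this gap for every linear forest. For $j\in[m]$ let
\[k_j=\floor{\frac{p_j}{2}}-1,\qquad b_j=\frac{p_j}{2}-1.\]
Let $s_1=b_1$, and let $s_j=\tau_j-1=\tau_{j-1}+k_j$ for $j\ge2$. Define the symmetric bilinear form $Q(x,y)=\sum_{i,j}q_{ij}x_iy_j$ by
\[q_{11}=b_1^2,\qquad q_{1j}=q_{j1}=k_1b_j,\qquad q_{ij}=\max\{k_ib_j,\,k_jb_i\}\qquad(i,j\ge2).\]
Set $\rho(mP_3)=m$, and for every other linear forest set
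\begin{equation}\label{rho}
\rho(L)=\max\Big\{\sum_{j=1}^m\lambda_js_j+\sqrt{Q(\lambda,\lambda)}\ :\ \lambda_1,\dots,\lambda_m\ge0,\ \sum_{j=1}^m\lambda_j=1\Big\}.
\end{equation}

\begin{theorem}\label{main}
For every linear forest $L$,
\[\lim_{r\to\infty}\frac{R_r(L)}{r}=\rho(L).\]
\end{theorem}

In the extremal coloring, $\lambda_j$ is the proportion of colors that are built to avoid the union of the $j$ longest components of $L$. Here are some values of \eqref{rho}.

\begin{corollary}\label{values}
~
\begin{enumerate}
\item[(i)] If all $p_j$ are even, then $\rho(L)=\max_j\left\{\frac{p_1+\dots+p_{j-1}}{2}+p_j-2\right\}$.
\item[(ii)] If $m\ge2$ and $p\ge5$ is odd, then $\rho(mP_p)=\frac{m(p-1)+\sqrt{(p-2)(p-3)}}{2}-1$.
\item[(iii)] If $n\ge1$, then $\rho(P_4\cup nP_3)=n+1+\frac1{4n}$.
\end{enumerate}
\end{corollary}

Thus $R_r(2P_5)/r$ tends to the irrational number $3+\sqrt{3/2}$. In (iii) the maximum is attained only by mixing two kinds of color classes.

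Our second result allows the forests to differ from color to color and to be arbitrarily large compared with $r$. For a forest $F$ with components of orders $p_1\ge\dots\ge p_m$, define $\tau_j,k_j,b_j$ as above and let
\[\rho^-(F)=\max_j\{\tau_{j-1}+2k_j\},\qquad \rho^+(F)=\max_j\{\tau_{j-1}+2b_j\}.\]
These numbers differ by at most 1, and they coincide when all $p_j$ are even.

\begin{theorem}\label{uniform}
Let $F_1,\dots,F_r$ be forests on at most $v$ vertices, in which every component is a path or has a perfect matching. Suppose that $F_1$ contains a largest one among all these components. Then
\[\sum_{i=2}^r\rho^-(F_i)<R(F_1,\dots,F_r)\le\sum_{i=1}^r\rho^+(F_i)+3vr^{3/4}.\]
\end{theorem}

In particular, the formula in Corollary \ref{values}(i) gives $\lim R_r(F)/r$ for every forest with a perfect matching. It also follows that the convergence in Theorem \ref{main} is uniform.

\begin{corollary}\label{allL}
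For every $\eps>0$ there is an $r_0$ such that $|R_r(L)-\rho(L)r|\le\eps\rho(L)r$ for all $r\ge r_0$ and all linear forests $L$ with at least two edges.
\end{corollary}

For the remaining forests we do not find the limit, but we show that it exists.

\begin{theorem}\label{limit}
For every forest $F$, the sequence $R_r(F)/r$ converges.
\end{theorem}

\section{Resolvable designs, cores, and hubs}

We view a coloring as a covering of $E(K_N)$ by $F$-free graphs, which may overlap. This section collects what we need about such coverings and about a single $F$-free graph.

\subsection{Covering complete graphs}

Ray-Chaudhuri and Wilson \cite{RW} proved that for every $h\ge2$ and all sufficiently large $n\equiv h\pmod{h(h-1)}$, the edges of $K_n$ can be partitioned into $K_h$-factors. Rounding $n$ up to such a value gives the following.

\begin{theorem}[Ray-Chaudhuri, Wilson \cite{RW}]\label{design}
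For fixed $h\ge2$, the edges of $K_n$ can be covered by $n/(h-1)+O(1)$ graphs, each a disjoint union of cliques of order at most $h$.
\end{theorem}

It will be enough to cover almost all edges.

\begin{observation}\label{almost}
Let $F$ be a forest that is not a matching. If $r$ graphs, none containing $F$, cover all but at most $\delta^2N^2$ edges of $K_N$, then $R_{r'}(F)>(1-2\delta)N$ for $r'=r+\floor{\delta N}+1$.
\end{observation}

\begin{proof}
At most $2\delta N$ vertices meet more than $\delta N$ uncovered edges. Delete them. By Vizing's theorem, the remaining uncovered edges split into $\floor{\delta N}+1$ matchings.
\end{proof}

\subsection{Cores}

The \emph{$(k+1)$-core} of a graph is what remains after repeatedly deleting vertices of degree at most $k$. Call a graph \emph{$p$-sparse} if every component of its $\floor{p/2}$-core has fewer than $p$ vertices. By a theorem of Dirac \cite{D}, a connected graph with $n$ vertices and minimum degree $d$ has a path on $\min\{n,2d+1\}$ vertices. This gives the next statement.

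\begin{observation}\label{core}
If a graph is not $p$-sparse, then its $\floor{p/2}$-core contains $P_p$. In particular, $P_p$-free graphs are $p$-sparse.
\end{observation}

The following is the Erd\H{o}s--Gallai theorem \cite{EG} when $T$ is a path. For general trees it is the Erd\H{o}s--S\'os conjecture, proved in 2026; see the exposition by Wood \cite{W}. We use the general case only for the non-path components in Theorem \ref{uniform}.

\begin{theorem}\label{es}
Let $T$ be a tree on $p\geq 2$ vertices. A $T$-free graph on $n$ vertices has at most $(p-2)n/2$ edges.
\end{theorem}

For a forest $F$ on $v$ vertices, greedy embedding already shows that $F$-free graphs on $n$ vertices have at most $vn$ edges. Hence $R_r(F)=O(r)$.

\subsection{Hubs}

Let $S$ be an independent set of non-isolated vertices in a graph $G$. We call its elements \emph{hubs}. Let $G^S$ be the graph obtained from infinitely many disjoint copies of $G$ by identifying, for each hub, all copies of that hub.

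\begin{proposition}\label{hubs}
Let $F$ be a forest, let $\eps>0$, and let $N$ be sufficiently large. From every $F$-free graph on $N$ vertices we can delete at most $\eps N$ edges so that the resulting graph $G$ has a set of hubs $S$ for which $G^S$ is $F$-free.
\end{proposition}

\begin{proof}
Let $v=|V(F)|$. Fix constants $1=\delta_0>\delta_1>\cdots$, each sufficiently small in terms of $v$, $\eps$ and its predecessor. Let $S_i$ be the set of vertices of degree at least $\delta_iN$, so $|S_i|\le2v/\delta_i$. The degrees sum to at most $2vN$. So for some $i\le6v/\eps$, the degrees in $S_{i+1}\setminus S_i$ sum to at most $\eps N/3$. Put $S=S_i$. Delete the edges that meet $S_{i+1}\setminus S_i$ and the $O(1)$ edges inside $S$. Now all degrees outside $S$ are less than $\delta_{i+1}N$.

A \emph{pattern} is a graph $J$ on at most $v$ new vertices together with some edges from $V(J)$ to $S$, such that every vertex of $J$ meets at least one edge. A \emph{copy} of the pattern is an injection of $V(J)$ into the vertices outside $S$ that preserves all these edges. The number $C$ of patterns is bounded in terms of $v$ and $\delta_i$.

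As long as some pattern has a copy but does not have $v$ disjoint copies, take a maximal family of disjoint copies and delete all edges at their vertices. This destroys every copy of that pattern, so it happens at most $C$ times. We lose at most $Cv^2\delta_{i+1}N\le\eps N/3$ edges. Let $G$ be the final graph, and discard from $S$ any isolated vertices.

Suppose $F\subseteq G^S$. Each component of $F-S$ lies in a single copy of $G$. Together with its edges to $S$, it forms a pattern that has a copy in $G$, and hence $v$ disjoint copies. We can therefore choose disjoint copies of these patterns greedily. This gives $F\subseteq G$, a contradiction.
\end{proof}

This already implies that the limit exists.

\begin{proof}[Proof of Theorem \ref{limit}]
Matchings are covered by \cite{CL}, so assume that $F$ is not a matching. Fix $\eps>0$, take $r$ large, and let $N=R_r(F)-1$. Then $r\le N=O(r)$, where the first inequality comes from a proper edge coloring of $K_r$. Apply Proposition \ref{hubs} to each class of an $r$-coloring of $K_N$ with no monochromatic $F$. We obtain graphs $G_c$ with hub sets $S_c$.

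Let $t\ge N$ be a prime and regard $V=V(K_N)$ as a subset of $\mathbb Z_t$. For $c\in[r]$ and $a,z\in\mathbb Z_t$, embed $G_c$ in $V\times\mathbb Z_t$ by
\[u\mapsto(u,a)\quad(u\in S_c),\qquad x\mapsto(x,z+ax)\quad(x\notin S_c).\]
For fixed $(c,a)$, the union of these images over all $z$ is a subgraph of $G_c^{S_c}$, so it is $F$-free. If $xy\in E(G_c)$, then every pair $(x,i),(y,i')$ is covered for suitable $a$ and $z$. Thus $rt$ graphs without $F$ cover all but $(\eps+1/N)(Nt)^2$ edges of $K_{Nt}$.

Put $\delta=\sqrt{\eps+1/N}$. The ratio of consecutive primes tends to 1, so Observation \ref{almost} gives
\[\liminf_{r'\to\infty}\frac{R_{r'}(F)}{r'}\ge\frac{(1-2\delta)N}{r+\delta N}.\]
Now let $r\to\infty$ along a sequence realizing the upper limit, and then let $\eps\to0$.
\end{proof}

\section{Monochromatic linear forests}

\subsection{The extremal coloring}

Let us say that a graph has \emph{type 1} if it is $P_{p_1}$-free. For $j\ge2$, it has \emph{type $j$} if it is the disjoint union of a $P_{p_j}$-free graph and a graph with a vertex cover of size $s_j=\tau_j-1$. A graph of type $j$ cannot contain disjoint copies of the $j$ longest components of $L$, so it is $L$-free.

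In the coloring behind \eqref{cl}, the set $S_c$ added for color $c$ meets no edge of an earlier color. We use these earlier colors to join $S_c$ to a set $W_c$ of additional vertices. Then $W_c$ need not be joined to $S_c$ in color $c$, and color $c$ becomes available for small cliques inside $W_c$.

\begin{example}\label{lower}
For every linear forest $L$ there are $r$-colorings of complete graphs on $(\rho(L)-o(1))r$ vertices with no monochromatic $L$.
\end{example}

\begin{proof}
For $L=mP_3$ we follow \cite{ZCC}. Color $K_r$ properly, and then add $m-1$ vertices for each color as in \eqref{cl}.

For any other $L$, let $\lambda$ attain the maximum in \eqref{rho}, and put $w=\lambda_1b_1+\sqrt{Q(\lambda,\lambda)}$. Then $\rho(L)=w+\sum_{j\ge2}\lambda_js_j$. If $w=0$, then \eqref{cl} suffices. So assume $w>0$, in which case $L$ is not a matching. We have
\begin{equation}\label{w}
\frac{w^2}2=\lambda_1b_1w+\frac{Q(\lambda,\lambda)-\lambda_1^2b_1^2}{2}\qquad\text{and}\qquad\sum_j\lambda_jk_j\le w,
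\end{equation}
the latter because $q_{ij}\ge k_ik_j$. Fix a small $\eps>0$, then a large prime $\ell$, and let $r\to\infty$. Implicit constants depend only on $L$ unless a subscript says otherwise.

\medskip\noindent\textbf{Colors and vertices.}
Take $\floor{\lambda_jr}$ colors of type $j$, and write $k(c)=k_j$ and $b(c)=b_j$ for such a color $c$. Order the colors so that each type forms an interval, type 1 comes first, and the other types follow in nonincreasing order of $k_j/b_j$ (with $0/0=0$). If $c'<c$ have types $i$ and $j\ge2$, then $k(c')b(c)=q_{ij}$.

Each color $c$ of type $j\ge2$ receives its own set $S_c$ of $s_j$ vertices. For type 1 let $S_c=\emptyset$. The remaining vertices form a set $W$, made of $\ell^2$ \emph{parts} of size $n$. Here $n$ is divisible by every nonzero $k_j$, and
\[|W|=\ell^2n=(1-\eps)wr+O_\ell(1).\]
Identify the parts with the points of the affine plane of order $\ell$. A line then becomes a set of $\ell n$ vertices, and the lines cover all pairs in $W$.

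For each $j$ with $k_j\ge1$, split the colors of type $j$ into intervals of $n/k_j$ colors, called \emph{batches}, leaving fewer than $n/k_j$ colors over. For each batch and each part, partition the part into $k_j$-sets, one for each color of the batch. The vertices so assigned to $c$ are the \emph{centers} of $c$. Each color has $O_\ell(1)$ centers.

Let $g_c$ be the number of batches that end before $c$. Put $h_c=\ell$ if $c$ has type 1, and $h_c=\min\{\ell,\floor{g_c/\ell}\}$ otherwise. Since $g_c\ge\frac1n\sum_{c'<c}k(c')-m$, the second half of \eqref{w} gives
\[h_c\ell n\ge(1-\eps)\sum_{c'<c}k(c')-O(r/\ell).\]
Use this for the colors of type at least 2, and use $h_c\ell n=|W|$ for type 1. By the first half of \eqref{w},
\begin{equation}\label{supply}
\sum_cb(c)h_c\ell n\ge(1-\eps)\frac{w^2r^2}{2}-O(r^2/\ell).
\end{equation}

\medskip\noindent\textbf{Edges inside $W$.}
We go through the colors with $b(c)>0$ in order, and cover the $\ell+1$ parallel classes one at a time. Suppose the current colors have type $j$. By Theorem \ref{design}, the pairs in each line of the current class are covered by $\ell n/(2b_j)+O(1)$ graphs, each a disjoint union of cliques of order at most $p_j-1$. List these graphs, for all $\ell$ lines together, so that the lines repeat cyclically. Color $c$ takes the next $h_c$ graphs on the list, or all that remain. They lie in different lines, since $h_c\le\ell$. When the list is finished, the next color starts a new class. When the type changes, the current class is started afresh.

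Give each listed graph the value $b_j\ell n$. A whole list has value $|W|^2/(2\ell)+O_\ell(r)$, and at most $\ell+1+m$ lists are started. If the colors ran out before all classes were covered, the left side of \eqref{supply} would be at most
\[(\ell+1+m)\frac{|W|^2}{2\ell}+O_\ell(r)=(1-\eps)^2\frac{w^2r^2}2+O(r^2/\ell).\]
This contradicts \eqref{supply} for large $\ell$. So all edges in $W$ are covered. Let $W_c$ be the union of the lines used by $c$, which may be empty.

\medskip\noindent\textbf{The remaining edges.}
In color $c$, join $S_c$ to $W\setminus W_c$ and to every $S_{c'}$ with $c'<c$. It remains to join $S_d$ to $W_d$ for each color $d$ of type at least 2. The set $W_d$ consists of at most $g_d$ parts, so we can assign these parts to distinct batches that end before $d$. For each such part and each color $c$ in its batch, join $S_d$ in color $c$ to the centers of $c$ in that part.

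Finally, in each color $c$, delete the edges from the centers of $c$ to $W\cup S_c$. These are $O_\ell(1)$ edges per color. A color $c$ of type $j$ now consists of the following vertex disjoint pieces: a graph with vertex cover $S_c$, cliques of order less than $p_j$, and complete bipartite graphs with one side of size $k_j$. Paths in the last pieces have at most $2k_j+1<p_j$ vertices. So the color class does have type $j$.

The only edges that may be uncovered are those just deleted and those inside the sets $S_c$, in total $O_\ell(r)$. There are $(\rho(L)-\eps w)r-O_\ell(1)$ vertices. Observation \ref{almost} completes the coloring at a cost of $o(r)$ colors and $o(r)$ vertices. As $\eps$ was arbitrary, the result follows.
\end{proof}

\subsection{The structure of $L$-free graphs}

The next theorem says that a color class either resembles one of those above, or becomes sparse after the deletion of unusually few vertices.

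\begin{theorem}\label{structure}
Let $p_1\ge4$, and let $G$ be a graph with a set of hubs $S$ such that $G^S$ is $L$-free. Then there are $j\in[m]$ and disjoint sets $X,Z\subseteq S$ for which one of the following holds.
\begin{enumerate}
\item[(A)] $j=1$, $X=Z=\emptyset$, and $G$ is $p_1$-sparse.
\item[(B)] $j\ge2$, $|X|\le\tau_{j-1}-1$, $Z=\emptyset$, and $G-X$ is $p_j$-sparse.
\item[(C)] $j\ge2$, $|Z|=2b_j$, $|X|+|Z|=s_j$, and $G-X-Z$ is $P_{p_j}$-free. Moreover, each component of $G-X-Z$ with a neighbor in $Z$ is
\begin{itemize}
\item a single vertex, or
\item a star in which only the center has neighbors in $Z$, or
\item an edge each of whose ends has a non-neighbor in $Z$,
\end{itemize}
and the last two possibilities occur only if $k_j\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma=G^S$. The non-hub vertices of any finite subgraph of $\Gamma$ can be moved to unused copies of $G$. So subgraphs with no common hub can be made disjoint, which we do without further comment.

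Two hubs are \emph{linked} if they are joined by a path with no other hub. A \emph{chain} of length $h\ge1$ is a sequence $u_1,\dots,u_h$ of distinct hubs in which consecutive terms are linked. Since hubs are independent and not isolated, a chain gives a path
\begin{equation}\label{chain}
I_0\,u_1\,I_1\,u_2\cdots u_h\,I_h,
\end{equation}
where the \emph{segments} $I_i$ are nonempty paths without hubs. This path has at least $2h+1$ vertices. Consequently any copy of $P_p$ can be replaced by one that uses at most $\floor{p/2}$ of its hubs and no others.

Let $L_j=P_{p_1}\cup\dots\cup P_{p_j}$, and take the least $j$ with $L_j\not\subseteq\Gamma$. If $j=1$, then (A) holds. So let $j\ge2$, assume that (B) fails for this $j$, and write
\[p=p_j,\qquad k=k_j,\qquad a=\floor{p_1/2}\ge\max\{2,k+1\}.\]
The hubs of any copy of $L_{j-1}$ meet every $P_p$ in $\Gamma$. Since (B) fails, every such copy has at least $\tau_{j-1}$ hubs. Hence there is a copy whose $i$th path has exactly $\floor{p_i/2}$ hubs for each $i<j$. Let $X_0$ consist of the hubs on all of its paths except the first, so $|X_0|=\tau_{j-1}-a$.

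From now on we work in $\Gamma-X_0$. This graph has a chain of length $a$, and it has the following two properties.
\begin{enumerate}
\item[(1)] For a chain of length $a-1$, the $a$ segments in \eqref{chain} have at most $a+1$ vertices in total.
\item[(2)] Every chain of length $a$ meets every $P_p$, and hence every chain of length $k+1$.
\end{enumerate}
Indeed, a failure of (1) gives a path on $2a+1\ge p_1$ vertices with $a-1$ hubs, and so a copy of $L_{j-1}$ with too few hubs. A failure of (2) gives a copy of $L_j$.

Call a hub \emph{thick} if it has a neighbor that is not isolated in $\Gamma-S$. By (1), the first and last terms of a chain of length $a-1$ are not both thick. This includes the case $a=2$, where the two terms coincide.

\medskip\noindent\textbf{Case 1} ($k=0$)
Let $Y=(u_1,\dots,u_a)$ be a chain. If $p=2$, then (C) holds with $X=X_0\cup Y$ and $Z=\emptyset$. If $p=3$, choose $u\in\{u_1,u_{a-1}\}$ that is not thick, and put $Z=\{u\}$ and $X=X_0\cup (Y\setminus Z)$. Every hub is the center of a $P_3$ with no other hub, so $X\cup Z=S$ by (2). Thus the neighbors of $u$ are isolated in $G-X-Z$, and (C) holds.

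\medskip\noindent\textbf{Case 2} ($k\ge1$)
Let $Y$ be any chain of length $a$ and let $u\in Y$. Since (B) fails, $G-X_0-(Y\setminus\{u\})$ is not $p$-sparse. Its $(k+1)$-core $H$ contains $P_p$ by Observation \ref{core}, so $u\in V(H)$ by (2). Choose a component $K$ of $H-S$ adjacent to $u$, and let $U=U(Y,u)$ be the set of hubs of $H$ adjacent to $K$. Then
\[U\cap Y=\{u\},\quad\text{and every vertex of $K$ has at least $k+1$ neighbors in $K\cup U$.}\]
Any two hubs in $U$ are linked through $K$, so $|U\setminus\{u\}|\le k$ by (2).

Now let $u_1,\dots,u_h$ be a longest chain. By (2) we have $a\le h\le a+k$. Let $Y=(u_1,\dots,u_a)$, and let $K$ and $U$ be as above for $u=u_1$.

\begin{claim}\label{full}
$|U|=k+1$.
\end{claim}

\begin{proof}
First let $k\ge2$ and suppose $|U|\le k$. Then $K$ has at least two vertices. Every $z\in U$ starts a chain of length $a-1$, which passes to $u_1$ (if $z\ne u_1$) and then follows $Y$. So by (1), no vertex $x\in K$ with a neighbor in $U$ starts a $P_3$ in $K$. In other words, $K$ is a star centered at each such $x$. A leaf of this star has at least $k$ neighbors in $U$, so it is a center as well. Hence $K$ is an edge, $|U|=k$, and both ends of $K$ are adjacent to all of $U$.

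Take $z\in U\setminus\{u_1\}$ and the chain $z,u_1,\dots$ of length $a-1\ge2$. We may use copies of $K$ as both $I_0$ and $I_1$, which contradicts (1).

Now let $k=1$. If $Y'$ is a chain of length $a$ and $u\in Y'$ is not thick, then the corresponding $K$ is a single vertex. So $|U(Y',u)|=2$, and $u$ is linked to a hub outside $Y'$. On the other hand, a thick hub is the only hub on some $P_5$. Since $p\le5$, it lies in every chain of length $a$ by (2).

If $h=a+1$, then $u_1$ avoids the chain $u_2,\dots,u_h$. So $u_1$ is not thick, and $|U|=2$ as required. Suppose that $h=a$. Then the ends of every chain of length $a$ are thick, since otherwise the chain could be extended. Thus $u_1$ is thick, and so $u_{a-1}$ is not. Hence $u_{a-1}$ is linked to some $z\notin Y$. Then $z$ is an end of the chain $u_1,\dots,u_{a-1},z$, so it is thick and must lie in $Y$, a contradiction.
\end{proof}

By maximality, all of $U$ lies on the longest chain. Claim \ref{full} therefore forces $h=a+k$ and $U=\{u_1,u_{a+1},\dots,u_h\}$. In particular $u_h$ is linked to $u_1$, so the chain may be read cyclically from any term and in either direction. By maximality again, no $u_i$ is linked to a hub off the chain.

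Since $2\le p-2\le2k+1\le h$, we may put
\[Z=\{u_1,\dots,u_{p-2}\},\qquad X=X_0\cup\{u_{p-1},\dots,u_h\}.\]
Then $|Z|=2b_j$ and $|X|+|Z|=\tau_{j-1}+k=s_j$. Also $G-X-Z$ is $P_p$-free by (2).

Let $K'$ be a component of $G-X-Z$ with a neighbor in $Z$. It contains no hub, as otherwise some hub off the chain would be linked to $Z$. Each vertex of $Z$ starts a chain of length $a-1$. So by (1), $K'$ is a single vertex or a star centered at each of its vertices that has a neighbor in $Z$. If there are two such vertices $x,y$, then $K'$ is the edge $xy$.

Suppose in that case that $x$ is adjacent to all of $Z$, and let $u_i\in Z$ be adjacent to $y$. Read a chain of length $a-1$ from $u_i$, in the direction of a term $u_{i\pm1}\in Z$. Again we may use copies of $K'$ as both $I_0$ and $I_1$, contradicting (1). So $x$, and likewise $y$, has a non-neighbor in $Z$. Thus (C) holds.
\end{proof}

\subsection{The proofs of Theorem \ref{uniform} and Theorem \ref{main}}

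The coloring in the next proof is that of Sun, Yang, Xu and Li \cite{SYXL} for even cycles, with parts of unequal sizes.

\begin{proof}[Proof of Theorem \ref{uniform}]
Every component of order $p$ in our forests has a matching of size $\floor{p/2}$, and so has no smaller vertex cover.

For the lower bound, take for each $2\le c\le r$ an index $j$ attaining $\rho^-(F_c)$. Take disjoint sets $S_c$ and $T_c$ of sizes $\tau_j-1$ and $k_j$, computed for $F_c$. Then $|S_c|+|T_c|=\rho^-(F_c)$. Use color $c$ inside $S_c$ and inside $T_c$, and color 1 between them. For $c<d$, use color $d$ on $[S_c,S_d]$ and $[T_c,T_d]$, and color $c$ on $[S_c,T_d]$ and $[T_c,S_d]$.

Color $c\ge2$ is a disjoint union of two graphs with vertex covers $S_c$ and $T_c$. The second contains none of the $j$ largest components of $F_c$, and the first cannot contain all of them disjointly. In color 1, each component has a vertex cover $T_c$, which is too small for the largest component of $F_1$.

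For the upper bound, color $K_N$ with no $F_c$ in color $c$. Each $F_c$ lies in a tree on $v$ vertices, which can be taken to be a path if $F_c$ is linear. By Theorem \ref{es}, every monochromatic subgraph has average degree at most $v-2$, and so $N\le rv$.

Put $D=v\sqrt r$ and fix a color $c$. At most $vN/D\le D$ vertices have degree more than $D$ in this color. Discard the at most $vD/2$ edges among them. Now find and remove copies of the components of $F_c$ one at a time, in nonincreasing order of size, for as long as possible.

If a component of order $p$ is present, then it has a copy with at most $\floor{p/2}$ vertices of current degree more than $D$. Indeed, these vertices are independent. So a copy can have more of them only if it is an odd path on which they alternate, including both ends. Since $D\ge v$, we may then extend the path at one end and drop the other end.

Let $X_c$ consist of these vertices of large degree in the removed copies. Removing the other vertices of the copies costs at most $vD$ edges. If the process stops at the $j$th component, then $|X_c|\le\tau_{j-1}$, and every subgraph of what is left has average degree at most $d_c:=p_j-2$. Note that $|X_c|+d_c\le\rho^+(F_c)$.

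Let $M$ be the number of vertices outside $\bigcup_cX_c$. Counting the edges among them gives
\[M(M-1)\le M\sum_cd_c+3rvD.\]
So $M\le1+\sum_cd_c+\sqrt3\,vr^{3/4}$, and hence $N+1\le\sum_c\rho^+(F_c)+3vr^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Example \ref{lower} is the lower bound. If $p_1\le3$, then $\rho(L)=\rho^+(L)$: both equal $m$ for $L=mP_3$, and both equal $m-1$ otherwise. In this case Theorem \ref{uniform} gives the upper bound. So let $p_1\ge4$.

Let $N=R_r(L)-1=\Theta(r)$ and color $K_N$ with no monochromatic $L$. By Proposition \ref{hubs}, after deleting $o(r^2)$ edges we may apply Theorem \ref{structure} to each color class $G_c$. This gives an index $j(c)$ and sets $X_c,Z_c$. Let $\alpha_j$ be the number of colors with index $j$ that satisfy (C), and let $\gamma_j$ be the number of other colors with index $j$. Note that $\alpha_1=0$. We shall count edges with weights.

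\medskip\noindent\textbf{Vertex classes.}
Put $\kappa_j=k_j/b_j\in[0,1]$, with $0/0=0$, and let $X=\bigcup_cX_c$. Place each vertex $x\in\bigcup_cZ_c\setminus X$ in a class $V_j$, where $j$ minimizes $\kappa_j$ among the indices $j(c)$ with $x\in Z_c$. Then $|V_j|\le2b_j\alpha_j$. Add unused vertices to the classes until $|V_j|=2b_j\alpha_j$ for all $j$. If the vertices run out, then $N\le\sum_c(|X_c|+|Z_c|)\le r\max_js_j\le\rho(L)r$ and we are done. Otherwise let $W$ be the set of remaining vertices and let $w=|W|$. We have
\begin{equation}\label{N}
N\le w+\sum_{j\ge2}\alpha_js_j+\sum_{j\ge2}\gamma_j(\tau_{j-1}-1).
\end{equation}

\medskip\noindent\textbf{Weights.}
Give weight 0 to the edges meeting $X$. For the other edges let
\[\omega(xy)=\begin{cases}1&\text{if }x,y\in W,\\ 1/2&\text{if exactly one of $x,y$ is in }W,\\ \max\{\kappa_i,\kappa_{i'}\}/4&\text{if }x\in V_i,\ y\in V_{i'}.\end{cases}\]
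For $j\in[m]$, give each vertex $x$ the \emph{budget}
\[\pi_j(x)=0\ \ (x\in X),\qquad\pi_j(x)=b_j\ \ (x\in W),\qquad\pi_j(x)=\frac{q_{ij}}{2b_i}\ \ (x\in V_i).\]
For $x\in V_i$ this is $k_1/2$ when $j=1$, and $b_j\max\{\kappa_i,\kappa_j\}/2$ when $j\ge2$. In both cases it is at least $k_j/2$. So the budget of any vertex pays for any $k_j$ edges at that vertex.

\begin{claim}\label{budget}
If $j=j(c)$, then the total weight of $G_c$ is at most $\sum_x\pi_j(x)$.
\end{claim}

\begin{proof}
We first show that the vertices of a $p_j$-sparse graph can pay for its edges. A vertex deleted on the way to the $(k_j+1)$-core pays for the at most $k_j$ edges deleted with it. In a component of the core, every vertex has degree at most $p_j-2=2b_j$. There each vertex of $W$ pays $1/2$ for each of its edges, which settles all edges meeting $W$.

The other edges of the component have weight at most $1/4$. If $k_j\ge1$, we split each weight equally between the two ends, and a vertex pays at most $b_j/4\le k_j/2$. If $k_j=0$, then $j\ge2$, $p_j=3$, and the component is a single edge. If its ends lie in $V_i$ and $V_{i'}$, their budgets are $\kappa_i/4$ and $\kappa_{i'}/4$, which is enough.

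This proves the claim in cases (A) and (B). In case (C) it handles the components of $G_c-X_c-Z_c$ with no neighbor in $Z_c$. The set $Z_c$ spans no edge of $G_c$. By our choice of classes, each edge from a vertex $x$ to $Z_c$ has weight at most $\pi_j(x)/(2b_j)$. Since $|Z_c|=2b_j$, every vertex can pay for all its edges to $Z_c$. In a star component each leaf pays for its own edge, as $k_j\ge1$. Finally, if both ends of an edge component $xy$ miss a vertex of $Z_c$, then together they have at least $(\pi_j(x)+\pi_j(y))/(2b_j)\ge\omega(xy)$ left to pay for $xy$.
\end{proof}

\noindent\textbf{The count.}
Put $A=\sum_jb_j\alpha_j$ and $B=\sum_jb_j\gamma_j$. The total weight of $K_N$ is
\[\frac{w^2}{2}+wA+\frac{Q(\alpha,\alpha)}{2}-O(r),\]
while the budgets of all vertices in all colors sum to $w(A+B)+Q(\alpha,\alpha+\gamma)$. By Claim \ref{budget},
\[w^2\le2wB+Q(\alpha,\alpha)+2Q(\alpha,\gamma)+o(r^2).\]
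Writing $\Lambda=\sqrt{Q(\alpha+\gamma,\alpha+\gamma)}$, we get
\begin{equation}\label{wB}
(w-B)^2\le\Lambda^2+B^2-Q(\gamma,\gamma)+o(r^2).
\end{equation}

Let $t=\sum_{j\ge2}\gamma_j$ and $y=\sum_{j\ge2}k_j\gamma_j$. For $i,j\ge2$ we have
\[b_1b_j-q_{1j}\le\frac{b_1}{2},\qquad b_ib_j-q_{ij}\le\frac{\min\{b_i,b_j\}}{2}\le\frac{k_i+k_j+1}{4}.\]
Therefore $B^2-Q(\gamma,\gamma)\le t(\gamma_1b_1+y/2)+t^2/4$. Since $2k_1\ge b_1$, we also have
\[\Lambda^2\ge\gamma_1^2b_1^2+2\gamma_1k_1y+y^2\ge(\gamma_1b_1+y/2)^2.\]
So the right side of \eqref{wB} is at most $(\Lambda+t/2)^2+o(r^2)$, and $w\le B+\Lambda+t/2+o(r)$.

Substitute this in \eqref{N}. The coefficient of $\gamma_1$ is $b_1=s_1$. For $j\ge2$ the coefficient of $\gamma_j$ is $\tau_{j-1}+b_j-\frac12\le s_j$. Hence
\[N\le\sum_j(\alpha_j+\gamma_j)s_j+\Lambda+o(r)\le\rho(L)r+o(r),\]
where the last step is \eqref{rho} with $\lambda=(\alpha+\gamma)/r$.
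\end{proof}

\subsection{Special values and uniformity}

\begin{proof}[Proof of Corollary \ref{values}]
(i) Here $q_{ij}=k_ik_j$ for all $i,j$. So the function in \eqref{rho} is $\sum_j\lambda_j(s_j+k_j)$, and $s_j+k_j=\tau_{j-1}+p_j-2$.

(ii) Let $k=(p-3)/2$ and $b=(p-2)/2$. Then $Q(\lambda,\lambda)=kb+\lambda_1^2b/2$. So the function in \eqref{rho} is convex, and its maximum is at a vertex of the simplex. The values there are $2b$ and $s_j+\sqrt{kb}$ for $j\ge2$. Since $2b=s_2\le s_m$, the maximum is $s_m+\sqrt{kb}$.

(iii) Here $Q(\lambda,\lambda)=\lambda_1^2+\lambda_1(1-\lambda_1)=\lambda_1$. So we maximize $\lambda_1+(1-\lambda_1)(n+1)+\sqrt{\lambda_1}$, and the maximum is at $\lambda_1=1/(4n^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allL}]
Let $v=|V(L)|$. Theorems \ref{main} and \ref{uniform} give $\rho^-(L)\le\rho(L)\le\rho^+(L)\le\rho^-(L)+1$. Also $\rho^-(L)\ge\tau_m-1\ge v/3-1$. So by Theorem \ref{uniform},
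\[R_r(L)=\big(1+O(v^{-1}+r^{-1/4})\big)\rho(L)r\]
with an absolute implicit constant. This handles all $L$ with $v\ge v_0(\eps)$. Theorem \ref{main} handles the finitely many others, each of which has $\rho(L)\geq 1$.
\end{proof}

\section{Conclusion}

Our results are asymptotic in the number of colors. They give no new exact value for a fixed $r$, so a full multicolor version of Theorem \ref{fs} remains open. For a single path $P_v$, the error term $O(vr^{3/4})$ in Theorem \ref{uniform} can be replaced by $O(v)$, and Knierim and Su \cite{KS} sharpened the upper bound further. We do not know whether the same order of error is possible in general.

\begin{question}
Is there an absolute constant $C$ such that $|R_r(L)-\rho(L)r|\le C|V(L)|$ for all $r$ and all linear forests $L$ with even components?
\end{question}

The upper bound in Theorem \ref{uniform} used a perfect matching only to ensure that at most half of the vertices in a copy of a tree have large degree. Without that assumption, Theorem \ref{limit} gives a limit but not its value.

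\begin{problem}
Determine $\lim_{r\to\infty}R_r(F)/r$ for every forest $F$. In particular, if the components have orders $p_1\ge\dots\ge p_m$, is the limit always at most $\max_j\{(p_1+\dots+p_{j-1})/2+p_j-2\}$?
\end{problem}

\end{document}
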